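# Concentration at points, on submanifolds and along whole edges for a singularly perturbed Neumann problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipierro showed that in a three-dimensional domain with edges, the Neumann problem for $-\varepsilon^2\Delta u+u=u^p$, $1<p<5$, has spikes at strict local extrema of the opening angle $\alpha$. We extend this to every dimension, to conical strata of every codimension, and to concentration sets $\Sigma$ of every dimension inside the stratum. The governing functional is $\int_\Sigma\alpha$. Stationarity is necessary for concentration with the ground-state profile. Nondegenerate stationarity is sufficient, under a spectral condition which for edges reads $\alpha\ne\pi$. In particular, a closed edge in $\mathbb R^3$ carries solutions concentrating along its whole length, for every $p>1$ and all $\varepsilon$ outside a very thin set.

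## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain. We study weak solutions $u\in H^1\cap L^\infty$ of

$$-\varepsilon^2\Delta u+u=u^p,\quad u>0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega. \tag{1}$$

Put $p_N=\frac{N+2}{N-2}$ for $N\ge3$, and $p_1=p_2=\infty$.

### Known results

Dipierro [D1, Theorem 1.1] considered a piecewise smooth $\Omega\subset\mathbb R^3$ and $1<p<5$. She proved that if $Q$ is a strict local extremum of the opening angle $\alpha$ along an edge, and $\alpha(Q)\neq\pi$, then for small $\varepsilon$ there is a solution concentrating at $Q$. Point concentration in non-smooth domains was studied further in [D2], for mixed boundary conditions, and by Kosaka [Ko]. Li, Peng and Yan [LPY] obtained higher-dimensional concentration in Lipschitz domains with rotational symmetry.

Without symmetry, higher-dimensional concentration on the boundary is known for *smooth* domains, along sequences $\varepsilon_j\to0$. Malchiodi and Montenegro [MM] treated the whole boundary. Malchiodi [M] treated nondegenerate closed geodesics for $n=3$. Mahmoudi and Malchiodi [MaM] treated nondegenerate minimal $k$-dimensional submanifolds of $\partial\Omega$, for $p<p_{n-k}$. I know of no earlier result, without symmetry, on concentration along positive-dimensional subsets of an edge.

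### Setting

Let $1\le m\le n$. Let $K\subset\mathbb R^m$ be the open epigraph of a Lipschitz function that is positively homogeneous of degree one. A **conical stratum** is a set $\Gamma=f^{-1}(0)$, where $f:\mathcal O\to\mathbb R^m$ is a smooth submersion on an open set $\mathcal O\subset\mathbb R^n$ and
$$\Omega\cap\mathcal O=f^{-1}(K).$$
Its dimension is $d=n-m$. The case $m=1$ is a smooth piece of boundary. An **edge**, where $\Omega$ is the transversal intersection or union of two smooth domains, has $m=2$. Corners have $m\ge3$.

For $q\in\Gamma$ put
$$K_q=\{e\perp T_q\Gamma:\ df_q(e)\in K\},\qquad \omega_q=\{e\in K_q:|e|=1\},\qquad \alpha(q)=\mathcal H^{m-1}(\omega_q).$$
The solid angle $\alpha$ is smooth and positive. We use the following condition, which is void if $m=1$.

**(N)** $m-1$ is not a Neumann eigenvalue of the Laplacian on $\omega_q$.

On an edge, $\alpha\in(0,2\pi)$ is the opening angle and the eigenvalues are $(j\pi/\alpha)^2$. So (N) is exactly Dipierro's condition $\alpha(q)\ne\pi$.

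Let $\Sigma\subset\Gamma$ be a smooth closed submanifold (compact, without boundary) of dimension $k$, where $0\le k\le d$. Put $N=n-k$ and
$$\mathcal A(\Sigma)=\int_\Sigma\alpha\,d\mathcal H^k .$$
Let $E$ be the normal bundle of $\Sigma$ in $\Gamma$. For a small section $\psi$ of $E$, put $\Sigma_\psi=\{\exp^\Gamma_s\psi(s):s\in\Sigma\}$. Let $\mathcal A'$ and $\mathcal J$ be the first and second derivatives of $\psi\mapsto\mathcal A(\Sigma_\psi)$ at $0$. We call $\Sigma$ **stationary** if $\mathcal A'=0$, and **nondegenerate** if $\mathcal J$ has trivial kernel. Both conditions are automatic if $k=d$.

For $1<p<p_N$, let $U$ be the positive radial decaying solution of $-\Delta U+U=U^p$ in $\mathbb R^N$. Put
$$W_{\varepsilon,\Sigma}=U\Big(\frac{\operatorname{dist}(\cdot,\Sigma)}\varepsilon\Big),\qquad \|u\|_\varepsilon^2=\varepsilon^{-N}\!\int_\Omega\big(\varepsilon^2|\nabla u|^2+u^2\big),\qquad c_0=\frac{\frac12-\frac1{p+1}}{|S^{m-1}|}\int_{\mathbb R^N}U^{p+1}.$$
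Solutions $u_\varepsilon$ **concentrate on $\Sigma$** if there are smooth sections $\psi_\varepsilon\to0$ in $C^2$ such that, with $\Sigma_\varepsilon=\Sigma_{\psi_\varepsilon}$,
$$\|u_\varepsilon-W_{\varepsilon,\Sigma_\varepsilon}\|_{L^\infty(\Omega)}+\|u_\varepsilon-W_{\varepsilon,\Sigma_\varepsilon}\|_\varepsilon\to0. \tag{2}$$

### New results

**Theorem A (points).** *Let $1<p<p_n$, assume (N) on $\Gamma$, and let $\Gamma_0\Subset\Gamma$ be open. For all small $\varepsilon$ there is $\Phi_\varepsilon\in C^1(\Gamma_0)$ with*
$$\|\Phi_\varepsilon-c_0\alpha\|_{C^1(\Gamma_0)}\to0,$$
*such that each critical point $q$ of $\Phi_\varepsilon$ gives a solution of (1). These solutions satisfy (2) with $\Sigma_\varepsilon=\{q\}$, uniformly in $q$. In particular, for all small $\varepsilon$:*

1. *there are solutions concentrating at any given strict local extremum of $\alpha$, and at any given isolated critical point where $\nabla\alpha$ has nonzero local degree;*
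2. *if $\Gamma$ is compact, there are at least $\operatorname{cat}(\Gamma)$ distinct spike solutions, even if $\alpha$ is constant.*

**Theorem B (submanifolds).** *Let $1\le k\le d$ and $1<p<p_{n-k}$. Let $\Sigma$ be stationary and nondegenerate, and assume (N) on $\Sigma$. There is a set $\mathcal G\subset(0,1)$ with*
$$|(0,t)\setminus\mathcal G|=O(t^b)\quad\text{as }t\to0,\ \text{ for every }b>0,$$
*such that (1) has solutions $u_\varepsilon$, $\varepsilon\in\mathcal G$, concentrating on $\Sigma$.*

**Theorem C (necessity).** *Let $0\le k\le d$ and $1<p<p_{n-k}$. If solutions concentrate on $\Sigma$ along some sequence $\varepsilon\to0$, then $\Sigma$ is stationary. Condition (N) is not needed here.*

Taking $k=d=n-2$ in Theorem B gives the following.

**Corollary.** *Let $n\ge3$, and let $\Gamma$ be any closed edge, convex or re-entrant, with $\alpha\neq\pi$. For every $p>1$ and $\varepsilon\in\mathcal G$ there are solutions with $u_\varepsilon-U(\operatorname{dist}(\cdot,\Gamma)/\varepsilon)\to0$ uniformly in $\Omega$, where $U$ is the planar ground state.*

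Dipierro's theorem is the extremum case of Theorem A(1) with $n=3$ and $m=2$. For $k\ge1$, stationarity means that $\Sigma$ is minimal for the metric of $\Gamma$ multiplied by $\alpha^{2/k}$. So the case $m=1$ of Theorem B recovers the existence results of [MM, M, MaM], and the new cases are $m\ge2$.

Condition (N) cannot be dropped from Theorem B. A simple closed curve on the boundary of a ball in $\mathbb R^3$ is a stratum with $m=2$ and $\alpha\equiv\pi$. By Theorem C with $m=1$, solutions can concentrate on it only if it is a geodesic. A true edge needs no such condition. As in the smooth theory, we do not claim existence at resonant values of $\varepsilon$ when $k\geq 1$.

**Method.** Theorem A uses a Lyapunov–Schmidt reduction, as in [AM, D1]. For Theorem B we follow the strategy of [MM, MaM, MMP]: build approximate solutions of high order, then avoid resonances by differentiating eigenvalues in $\varepsilon$. At an edge the model cone varies from point to point, and gradients may be unbounded. We therefore work with weak formulations and Morrey norms. We also treat the position of $\Sigma$ as a variable of the energy, which identifies the Jacobi form without curvature computations.

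## 2. Preliminaries

We use these standard facts about $U$; see [Kw] and [AM, Chapter 4].

- $U(r)\asymp(1+r)^{-(N-1)/2}e^{-r}$, and $|\nabla^jU|\le C_jU$ for all $j$.
- The operator $-\Delta+1-pU^{p-1}$ on $\mathbb R^N$ has Morse index one, with radial first eigenfunction. Its kernel is spanned by the partial derivatives of $U$.

### 2.1 The functional

Let $g(t)=t_+^p$ for $t\le U(0)+1$, continued affinely as a $C^1$ function. Put $H(t)=t^2/2-\int_0^tg$ and
$$I_\varepsilon(u)=\varepsilon^{-N}\int_\Omega\Big(\frac{\varepsilon^2}2|\nabla u|^2+H(u)\Big),\qquad (u,w)_\varepsilon=\varepsilon^{-N}\int_\Omega uw .$$
Write $\langle\cdot,\cdot\rangle_\varepsilon$ for the scalar product of $\|\cdot\|_\varepsilon$. Norms of functionals and forms refer to $\|\cdot\|_\varepsilon$.

The function $g'$ is bounded and Hölder continuous with exponent $\beta=\min(p-1,2/n)$. The Sobolev constants of $\Omega/\varepsilon$ are uniform. Hence Hölder's inequality in $L^{2+\beta}$ gives
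$$\|I_\varepsilon''(u+w)-I_\varepsilon''(u)\|\le C(\varepsilon^{-k/2}\|w\|_\varepsilon)^\beta. \tag{3}$$

**Lemma 1.** *Let $I_\varepsilon'(u_\varepsilon)=0$. Suppose $u_\varepsilon-W_{\varepsilon,\Sigma_\varepsilon}$ is the sum of a function tending to $0$ uniformly and a function with $\|\cdot\|_\varepsilon=o(\varepsilon^{k/2})$. Then it tends to $0$ uniformly, and $u_\varepsilon$ solves (1) for small $\varepsilon$.*

*Proof.* Rescale to the uniformly Lipschitz domains $\Omega/\varepsilon$. The difference tends to $0$ in $L^2$ on unit balls, uniformly in the centre. Since $|g(t)|\le C|t|$, the De Giorgi–Nash–Moser estimates bound $u_\varepsilon$ uniformly in a Hölder norm. The rescaled $W_{\varepsilon,\Sigma_\varepsilon}$ is uniformly Lipschitz, so the difference tends to $0$ uniformly.

Thus $0\not\equiv u_\varepsilon\le U(0)+1$. Testing with the negative part gives $u_\varepsilon\ge0$, and the strong maximum principle gives $u_\varepsilon>0$. ∎

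### 2.2 The model cone

**Lemma 2.** *Assume (N) at $q$. On $\mathbb R^{d-k}\times K_q\ni(\zeta,\eta)$, the kernel in $H^1$ of the Neumann operator $-\Delta+1-pU^{p-1}$ is spanned by the $\partial_{\zeta_i}U$.*

*Proof.* For $m=1$, reflect evenly. Let $m\ge2$ and $r=|\eta|$. The functions $\partial_{\zeta_i}U$ are radial in $\eta$, so they lie in the kernel.

Expand an element of the kernel in Neumann eigenfunctions of the connected set $\omega_q$. A coefficient $w(\zeta,r)$ belonging to the eigenvalue $\mu$ lies in the kernel of the form
$$\mathfrak q_\mu(w)=\int\big(|\nabla w|^2+(\mu r^{-2}+1-pU^{p-1})w^2\big)r^{m-1}\,dr\,d\zeta .$$
Up to positive factors, $\mathfrak q_0(w)$ and $\mathfrak q_{m-1}(w)$ are the values of the linearised form on $\mathbb R^N$ at $w$ and at $w\eta_1/r$. The latter function is orthogonal to radial functions. Hence $\mathfrak q_0$ has index one, $\mathfrak q_{m-1}\ge0$, and $\mathfrak q_{m-1}(\partial_rU)=0$. By (N) there are three cases.

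- If $\mu=0$, then $w$ lies in the kernel on $\mathbb R^N$ and is radial in $\eta$. So it is a combination of the $\partial_{\zeta_i}U$.
- If $\mu>m-1$, then $\mathfrak q_\mu$ is positive definite, so $w=0$.
- If $0<\mu<m-1$, then $\mathfrak q_\mu(\partial_rU)<0$. If $w\ne0$, then $w$ and $\partial_rU$ span a plane on which $\mathfrak q_\mu\le0$. On this plane $\mathfrak q_0$ is negative definite, a contradiction. ∎

### 2.3 Coordinates

Let $F=E\oplus\mathbb R^m$, with fibre variable $x=(z,y)$ or, after rescaling, $\xi=(\zeta,\eta)$. Let $X(s,x)$ be the point near $s$ whose nearest point on $\Gamma$ is $\exp_s^\Gamma z$ and at which $f=y$. For small $\delta$, the map $X$ is a diffeomorphism on $\{|x|<3\delta\}$. There $\Omega$ corresponds to
$$M=\{(s,z,y)\in F:\ y\in K\}.$$
In a local orthonormal frame of $E$, the fibre of $M$ is the fixed cone $\mathcal C=\mathbb R^{d-k}\times K$.

Write $\partial$ for the fibre differential, and $D$ for the horizontal differential of the normal connection $\nabla$. Locally, if $\nabla_i=\partial_{s_i}+\varpi_i(s)$ with $\varpi_i$ skew, then $D_i=\partial_{s_i}-(\varpi_iz)\cdot\partial_z$. Thus $D$ commutes with fibre integration, and it can be integrated by parts on $M$ without boundary terms.

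In these coordinates the Euclidean volume is $\rho(s,x)\,ds\,dx$, and the Dirichlet integrand is $A(s,x)[(Du,\partial u)]\,ds\,dx$. Here $\rho$ is smooth and positive, and $A$ is a smooth positive definite quadratic form.

At $x=0$, the map $dX$ sends $T\Sigma$, $E$ and $\mathbb R^m$ to mutually orthogonal spaces. Write $|\xi|_s=|dX_{(s,0)}\xi|$, use the same symbol for the dual norm, and put $\rho_0=\rho(s,0)$. Then
$$A(s,0)[(b',b)]=\rho_0\,(|b'|^2+|b|_s^2). \tag{4}$$

Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Extend $A$ and $\rho$ from $\{|x|\le\delta\}$ to $F$ by replacing $x$ with $\chi(|x|/\delta)x$. With $C$ independent of $\delta$,
$$|A-A(s,0)|+|x||\partial_xA|+|\rho-\rho_0|+|x||\partial_x\rho|\le C\delta. \tag{5}$$

For $\varepsilon\ge0$, a section $\psi$, and a function $v$ on $M$, define
$$\mathcal E(\varepsilon,\psi,v)=\int_M\Big(\tfrac12A(s,\psi+\varepsilon\xi)[\mathsf dv]+\rho(s,\psi+\varepsilon\xi)H(v)\Big)ds\,d\xi,$$
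where
$$\mathsf dv=(\varepsilon Dv-\nabla\psi\cdot\partial_\zeta v,\ \partial v).$$
If $u$ is supported in $\{|x|<\delta\}$ and $v(s,\xi)=u(X(s,\psi(s)+\varepsilon\xi))$, the chain rule gives $I_\varepsilon(u)=\mathcal E(\varepsilon,\psi,v)$. We differentiate $\mathcal E$ at most twice, and only along finite-dimensional families. This is justified because $g'$ is bounded and continuous.

On $M$ we use the norms
$$\|w\|_2^2=\int_M\rho_0w^2,\qquad\|w\|_\varepsilon^2=\int_M\rho_0\big(\varepsilon^2|Dw|^2+|\partial w|_s^2+w^2\big).$$
The second defines $H^1(M)$, in which $C_c^\infty(\overline M)$ is dense. For functions supported in $\{|x|<\delta\}$, it is uniformly equivalent to the norm $\|\cdot\|_\varepsilon$ on $\Omega$.

Put $U_*(s,\xi)=U(|\xi|_s)$ and $Z_i=\partial_{\zeta_i}U_*$. Define
$$L_s(w,w')=\rho_0\int_{\mathcal C}\big(\langle\partial w,\partial w'\rangle_s+(1-pU_*^{p-1})ww'\big),\qquad L=\int_\Sigma L_s\,ds .$$
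Under (N), Lemma 2 says that $\ker L_s=\operatorname{span}\{Z_i\}$.

Given $\psi_\varepsilon\to0$ in $C^2$, transplant a function $v$ on $M$ to $\Omega$ by
$$(\iota v)(X(s,x))=\chi(4|x|/\delta)\,v\big(s,(x-\psi_\varepsilon(s))/\varepsilon\big),$$
extended by zero. Then
$$\|\iota U_*-W_{\varepsilon,\Sigma_\varepsilon}\|_{L^\infty}+\|\iota U_*-W_{\varepsilon,\Sigma_\varepsilon}\|_\varepsilon\to0. \tag{6}$$
Indeed, for bounded $\xi$, the vector to $X(s,\psi_\varepsilon+\varepsilon\xi)$ from its nearest point on $\Sigma_\varepsilon$ is $\varepsilon(dX_{(s,0)}\xi+o(1))$. So the two functions have the same local limits, and so do their gradients multiplied by $\varepsilon$. All these quantities are $O(e^{-c|\xi|})$ in the chart and $O(e^{-c/\varepsilon})$ outside it.

### 2.4 The energy at $\varepsilon=0$

Let $\mathcal E_0''$ denote the Hessian of $\mathcal E(0,\cdot,\cdot)$ at $(0,U_*)$. Its $vv$ block is $L$.

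**Lemma 3.** *We have $\mathcal E(0,0,U_*)=c_0\mathcal A(\Sigma)$, $\mathcal E_v(0,0,U_*)=0$ and $\mathcal E_\psi(0,0,U_*)=c_0\mathcal A'$. Moreover, there is a map $\phi\mapsto\dot U\phi=\sum_i\phi_i(s)\dot U_i(s,\xi)$ such that*
$$\mathcal E_0''[(\phi,\dot U\phi),(\phi',w)]=c_0\mathcal J(\phi,\phi')\qquad\text{for all }\phi,\phi',w. \tag{7}$$
*Each $\dot U_i$ is a combination of the functions $\xi_j\partial_{\xi_{j'}}U_*$, with coefficients smooth in $s$.*

*Proof.* Let $\psi$ be small and $q=X(s,\psi(s))$. Let $\Lambda:F_s\to(T_q\Sigma_\psi)^\perp$ be $dX$ followed by orthogonal projection. Three facts hold.

- The covector $(-\nabla\psi\cdot b_\zeta,\,b)$ annihilates the tangent space of the graph of $\psi$. So its Euclidean length is $|b\circ\Lambda^{-1}|$.
- The density $\rho(s,\psi(s))$ is $|\det\Lambda|$ times the area element of $\Sigma_\psi$.
- We have $df_q(\Lambda\xi)=\eta$. So $\Lambda$ maps $\mathcal C$ onto an isometric copy of $\mathbb R^{d-k}\times K_q$.

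Hence $\mathcal E(0,\psi,v)$ is the integral over $q\in\Sigma_\psi$ of the Euclidean energy of $v\circ\Lambda^{-1}$ on that cone. The radial function $U$ is a Neumann solution on the cone, with energy $c_0\alpha(q)$. So $U^\psi=U(|\Lambda\xi|)$ satisfies
$$\mathcal E_v(0,\psi,U^\psi)=0,\qquad\mathcal E(0,\psi,U^\psi)=c_0\mathcal A(\Sigma_\psi).$$
Put $\dot U\phi=\frac d{dt}U^{t\phi}|_{t=0}$. Differentiating these two identities gives the stated formulas.

Finally, by (4), the derivative at $t=0$ of $(A/\rho)(s,t\phi)[(-t\nabla\phi\cdot b_\zeta,b)]$ does not involve $\nabla\phi$. This gives the stated form of $\dot U\phi$. ∎

## 3. Proofs of Theorems C and A

For a smooth section $\phi$, let $Y=\chi(|x|/\delta)\,\phi(s)\cdot\partial_z$, regarded as a vector field on $\mathbb R^n$. Its flow $\Theta_t$ fixes $y$, so it preserves $\Omega$ and $\Gamma$. A change of variables gives
$$\mathcal T_\varepsilon(u):=\frac d{dt}\Big|_{0}I_\varepsilon(u\circ\Theta_{-t})=\varepsilon^{-N}\!\int_\Omega\Big[\Big(\frac{\varepsilon^2}2|\nabla u|^2+H(u)\Big)\operatorname{div}Y-\varepsilon^2\,\nabla Y[\nabla u,\nabla u]\Big].$$

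**Lemma 4.**

(a) *If $\psi_\varepsilon\to0$ in $C^2$ and $\|u_\varepsilon-W_{\varepsilon,\Sigma_\varepsilon}\|_\varepsilon\to0$, then $\mathcal T_\varepsilon(u_\varepsilon)\to c_0\mathcal A'[\phi]$.*

(b) *If $I_\varepsilon'(u)=(h,\cdot)_\varepsilon$ with $h\in L^2(\Omega)$, then $\mathcal T_\varepsilon(u)=-(h,Y\cdot\nabla u)_\varepsilon$.*

*Proof.* (a) The functional $\mathcal T_\varepsilon$ is Lipschitz on $\|\cdot\|_\varepsilon$-bounded sets, uniformly in $\varepsilon$. By (6) we may replace $u_\varepsilon$ with $\iota U_*$. On the support of this function, the flow replaces $\psi_\varepsilon$ by $\psi_\varepsilon+t\phi$. Thus
$$\mathcal T_\varepsilon(\iota U_*)=\mathcal E_\psi(\varepsilon,\psi_\varepsilon,U_*)[\phi]+o(1).$$
Now apply dominated convergence and Lemma 3.

(b) Fix $\varepsilon$ and put $u_t=u\circ\Theta_{-t}$. For $w\in H^1$, a change of variables and the equation give
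$$\langle u_t-u,w\rangle_\varepsilon=(h+g(u),\,w\circ\Theta_t-w)_\varepsilon+O(t)\|w\|_\varepsilon=O(t)\|w\|_\varepsilon .$$
So $\|u_t-u\|_\varepsilon=O(t)$, and therefore $I_\varepsilon(u_t)-I_\varepsilon(u)=(h,u_t-u)_\varepsilon+O(t^2)$. Finally, $(u_t-u)/t\to-Y\cdot\nabla u$ in $L^2$. ∎

**Proof of Theorem C.** By (2), $u_\varepsilon\le U(0)+1$ for small $\varepsilon$, so $I'_\varepsilon(u_\varepsilon)=0$. Lemma 4 with $h=0$ gives $\mathcal A'[\phi]=0$ for every $\phi$. ∎

**Proof of Theorem A.** Here $k=0$ and $N=n$. For $q\in\Gamma$ and $\tau\in T_q\Gamma$, put
$$W_q=W_{\varepsilon,\{q\}},\qquad Z_{q,\tau}=-\varepsilon\,\tau\cdot\nabla W_q,\qquad\mathcal W_q=\{w\in H^1:(w,Z_{q,\tau})_\varepsilon=0\ \ \forall\tau\}.$$
We check uniform statements along arbitrary sequences $\varepsilon\to0$, $q\to q_*\in\overline{\Gamma_0}$. We use the coordinates of §2.3 with $\Sigma=\{q_*\}$ and $\Sigma_\varepsilon=\{q\}$.

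*Reduction.* By (6) and Lemma 3, $I_\varepsilon(W_q)\to c_0\alpha(q_*)$ and $\|I_\varepsilon'(W_q)\|\to0$. In the variable $\xi$, the function $Z_{q,\tau}$ converges in $L^2$ to $-\tau\cdot Z$. So the Gram form $(Z_{q,\tau},Z_{q,\tau'})_\varepsilon$ is uniformly positive definite.

The restriction of $I_\varepsilon''(W_q)$ to $\mathcal W_q$ is uniformly invertible. Otherwise there are unit vectors $w_\varepsilon\in\mathcal W_q$ whose images tend to $0$. In the variable $\xi$, a weak limit $w\in H^1(\mathcal C)$ is $L^2$-orthogonal to the $Z_i$, and $L(w,\cdot)$ vanishes on their orthogonal complement. It also vanishes on the $Z_i$, so $w=0$ by Lemma 2. Rellich's theorem and the decay of $U$ then give $I_\varepsilon''(W_q)[w_\varepsilon,w_\varepsilon]\to1$, a contradiction.

By (3) and the contraction principle, there is a unique small $w_q\in\mathcal W_q$ such that $u_q=W_q+w_q$ satisfies
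$$I_\varepsilon'(u_q)=(Z_{q,\ell},\cdot)_\varepsilon\qquad\text{for some }\ell=\ell(q)\in T_q\Gamma.$$
Moreover $\|w_q\|_\varepsilon\to0$ uniformly, and $w_q$ is $C^1$ in $q$ by the implicit function theorem. Put $\Phi_\varepsilon(q)=I_\varepsilon(u_q)$. Then $\Phi_\varepsilon\to c_0\alpha$ uniformly.

*The derivative.* Differentiating the constraint $w_q\in\mathcal W_q$ in $q$ gives
$$|(\partial_\tau w_q,Z_{q,\ell})_\varepsilon|\le C\varepsilon^{-1}|\tau||\ell|\,\|w_q\|_\varepsilon.$$
Hence
$$\varepsilon\,d\Phi_\varepsilon(q)[\tau]=(Z_{q,\ell},Z_{q,\tau})_\varepsilon+o(|\ell||\tau|). \tag{8}$$
So $\ell=0$ at critical points of $\Phi_\varepsilon$. By Lemma 1, $u_q$ is then a solution satisfying (2).

Now take $\phi\in T_{q_*}\Gamma$ and $\tau=Y(q)$. Lemma 4(b) gives
$$\varepsilon\,\mathcal T_\varepsilon(u_q)=(Z_{q,\ell},Z_{q,\tau})_\varepsilon+o(|\ell|).$$
Since $\mathcal T_\varepsilon(u_q)$ is bounded, letting $\phi$ run through a basis yields $\ell=O(\varepsilon)$. Comparing with (8) and using Lemma 4(a),
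$$d\Phi_\varepsilon(q)[\tau]=\mathcal T_\varepsilon(u_q)+o(1)\to c_0\,d\alpha(q_*)[\phi].$$
This proves the $C^1$ convergence.

*Consequences.* Strict local extrema persist under uniform convergence, and zeros of the gradient with nonzero degree persist under $C^1$ convergence. This gives assertion 1.

For assertion 2, take $\Gamma_0=\Gamma$. By Lusternik–Schnirelmann theory, $\Phi_\varepsilon$ has at least $\operatorname{cat}(\Gamma)$ critical points. Suppose two of them, $q\ne q'$, give the same solution $u$ along a sequence $\varepsilon\to0$. Then $|q-q'|=o(\varepsilon)$ by (2). Along the short unit-speed geodesic $q(t)$ joining them, consider $(u-W_{q(t)},u-W_{q(t)})_\varepsilon$. Its derivative vanishes at both ends, by the constraints. Its second derivative is
$$2\varepsilon^{-2}\big((Z_{q(t),\dot q},Z_{q(t),\dot q})_\varepsilon+o(1)\big)>0.$$
This is a contradiction. ∎

## 4. Approximate solutions of arbitrary order

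From now on the hypotheses of Theorem B hold. The form $\mathcal J$ equals $\int_\Sigma\alpha\langle\nabla\phi,\nabla\phi'\rangle$ plus lower-order terms. Being elliptic and nondegenerate, it defines an isomorphism $H^1\to H^{-1}$ and a bijection on smooth sections. If $k=d$, then $E=0$ and all terms containing $\phi$, $\psi$ or $Z$ are absent.

### 4.1 The fibre equation

For $\xi\in\overline{\mathcal C}$ put
$$[h]_\xi=\sup_{0<r\le1}\Big(r^{2-N-2\gamma}\int_{\mathcal C\cap B_r(\xi)}|h|^2\Big)^{1/2}.$$
We use the De Giorgi–Morrey estimate in the following form. There are $\gamma\in(0,\frac12]$, $r_0$ and $C$, uniform in $s$, such that every $w\in H^1(\mathcal C)$ with
$$L_s(w,\varphi)=\int_{\mathcal C}(h_0\varphi+h\cdot\partial\varphi)\qquad\text{for all }\varphi\in H^1(\mathcal C) \tag{9}$$
satisfies
$$|w(\xi)|+[\partial w]_\xi\le C\|w\|_{L^2(\mathcal C\cap B_{r_0}(\xi))}+C\sup_{|\xi'-\xi|\le r_0}\big([h_0]_{\xi'}+[h]_{\xi'}\big). \tag{10}$$
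After a bi-Lipschitz flattening of $\mathcal C$ and an even reflection, this is the interior Morrey estimate for divergence-form equations with bounded measurable coefficients; see [T, Chapter 2] and [GR]. It is elementary if $N=1$.

In a local frame, let $\partial^*$ denote any iterated derivative in $s$ and $\zeta$, of order $\ge0$. Derivatives in $\eta$ are not included. We define two classes of functions on $M$.

- $h\in\mathcal F$ if every $\partial^*h$ is a smooth function of $s$ with values in $L^2(\mathcal C)$, and $[\partial^*h(s,\cdot)]_\xi\le Ce^{-\sigma|\xi|_s}$ for every $\sigma<1$.
- $w\in\mathcal V$ if $w,\partial w\in\mathcal F$, and $|\partial^*w|\le Ce^{-\sigma|\xi|_s}$ for every $\partial^*$ and every $\sigma<1$.

The constants may depend on $\partial^*$ and $\sigma$, and are locally uniform in $s$. Both classes are stable under $\partial^*$ and under multiplication by polynomials in $\xi$ with coefficients smooth in $s$. Hence they are stable under $D$ and under changes of frame. The bounds on $U$ show that $U_*,\dot U\phi\in\mathcal V$, and that
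$$U_*^{p-j}w_1\cdots w_j\in\mathcal F\qquad\text{whenever }w_1,\dots,w_j\in\mathcal V. \tag{11}$$

Let $\Pi_s$ be the $L^2$ projection onto $\ker L_s$. The operator $L_s$ is a compact perturbation of a coercive one, and its kernel has the smooth basis $Z_i$. So
$$G_s=(L_s+\Pi_s)^{-1}:H^1(\mathcal C)^*\to H^1(\mathcal C)$$
exists and is smooth in $s$. On functionals annihilating the $Z_i$ it inverts $L_s$, with values orthogonal to the $Z_i$.

**Lemma 5.** *Let $h_0,h\in\mathcal F$. Suppose the right side of (9) vanishes for $\varphi=Z_i$, for all $i$ and $s$. Then (9) has a solution $w\in\mathcal V$.*

*Proof.* Apply $G_s$. The solution is smooth in $s$ with values in $H^1(\mathcal C)$. So are its $\zeta$-derivatives, by induction, because the coercive part of $L_s$ commutes with translations in $\zeta$.

Fix $0<\sigma<1$ and put $\vartheta=\sigma\min(|\xi|_s,t)$. Testing (9) with $e^{2\vartheta}w$ gives
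$$\int_{\mathcal C}\Big(|\partial(e^\vartheta w)|_s^2+(1-\sigma^2-pU_*^{p-1})e^{2\vartheta}w^2\Big)\le C\|e^\vartheta(h_0,h)\|_{L^2}\|e^\vartheta w\|_{H^1}.$$
Since $U_*\to0$ at infinity, letting $t\to\infty$ bounds $\|e^{\sigma|\xi|_s}w\|_{L^2}$. Then (10) gives $|w(\xi)|+[\partial w]_\xi\le Ce^{-\sigma|\xi|_s}$.

Each $\partial^*w$ solves an equation of the form (9). Its data are derivatives of $h_0$ and $h$, together with bounded multiples of $w'$ and $\partial w'$, where $w'$ runs over the $(s,\zeta)$-derivatives of $w$ of lower order. Induction on the order finishes the proof. ∎

### 4.2 The expansion

For $\varepsilon>0$, a change of variables gives
$$\mathcal E(\varepsilon,\psi+t\phi,v)=\mathcal E\big(\varepsilon,\psi,v(s,\xi-t\phi(s)/\varepsilon)\big).$$
Hence, for $v\in\mathcal V$,
$$\varepsilon\,\mathcal E_\psi[\phi]+\mathcal E_v[\phi\cdot\partial_\zeta v]=0. \tag{12}$$

**Proposition 6.** *For every $J$ there are smooth sections $\psi_j$ and functions $v_j\in\mathcal V$ such that*
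$$\psi_\varepsilon=\sum_{j=1}^J\varepsilon^j\psi_j,\qquad v_\varepsilon=U_*+\sum_{j=1}^J\varepsilon^jv_j$$
*satisfy $\|\mathcal E_v(\varepsilon,\psi_\varepsilon,v_\varepsilon)\|\le C\varepsilon^{J+1}$.*

*Proof.* First consider arbitrary sums of this form. For $\theta>0$, let $\{v_\varepsilon^\theta\}_J$ be the Taylor polynomial of $v_\varepsilon^\theta$ of degree $J$ at $\varepsilon=0$. We claim that
$$|(v_\varepsilon)_+^\theta-\{v_\varepsilon^\theta\}_J|\le C\varepsilon^{J+1}U_*^{\theta/2}. \tag{13}$$
Indeed, $|v_j|\le C_\kappa e^{\kappa|\xi|}U_*$ for every $\kappa>0$. Put $t=\varepsilon e^{\kappa|\xi|}$. Where $t$ is below a small constant, Taylor's formula bounds the error by $Ct^{J+1}U_*^\theta$. Elsewhere every term is at most $Ct^{J+1+\theta}U_*^\theta$. Taking $\kappa$ small proves (13).

Now expand $A$ and $\rho$ by Taylor's formula. The remainders grow polynomially in $\xi$, and the decay of $v_\varepsilon$ and $\mathsf dv_\varepsilon$ absorbs this growth. In the Taylor coefficients, integrate by parts the terms containing $Dw$ or $\nabla\phi$. Using (11) and (13), we obtain at $(\varepsilon,\psi_\varepsilon,v_\varepsilon)$
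$$\mathcal E_v[w]=\sum_{j=0}^J\varepsilon^jR_j[w]+O(\varepsilon^{J+1}\|w\|_\varepsilon),\qquad\mathcal E_\psi[\phi]=\sum_{j=0}^J\varepsilon^j\!\int_\Sigma S_j\cdot\phi+O(\varepsilon^{J+1}\|\phi\|_{C^1}).$$
Here each $S_j$ is a smooth section, and each $R_j$ has the form $\int_M(h_0w+h\cdot\partial w)$ with $h_0,h\in\mathcal F$.

Adding $\varepsilon^j(\phi,w)$ to $(\psi_\varepsilon,v_\varepsilon)$ leaves the coefficients of order below $j$ unchanged. By the mean value theorem, it changes $(S_j,R_j)$ by $\mathcal E_0''[(\phi,w),\cdot]$.

By Lemma 3 and stationarity, $R_0=0$ and $S_0=0$. Suppose all coefficients of order below $j$ vanish. The coefficient of $\varepsilon^j$ in (12) gives $R_j[\phi\cdot Z]=0$ for all $\phi$. So Lemma 5 provides $w\in\mathcal V$ with $L(w,\cdot)=-R_j$, and adding $\varepsilon^j(0,w)$ makes $R_j=0$.

Next solve $c_0\mathcal J\phi=-S_j$, with the updated $S_j$. By (7), adding $\varepsilon^j(\phi,\dot U\phi)$ makes $S_j=0$ and keeps $R_j=0$. Induction on $j$ completes the proof. ∎

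## 5. The linearised operator

Fix $J\ge2$, and take $\psi_\varepsilon,v_\varepsilon$ from Proposition 6. Let $A_\varepsilon$ and $\rho_\varepsilon$ be the coefficients at $(s,\psi_\varepsilon+\varepsilon\xi)$. Put $V_\varepsilon=p\{v_\varepsilon^{p-1}\}_J$, a polynomial in $\varepsilon$ with bounded coefficients, and
$$Q_\varepsilon(w,w')=\int_M\big(A_\varepsilon[\mathsf dw,\mathsf dw']+\rho_\varepsilon(1-V_\varepsilon)ww'\big).$$
This form is smooth in $\varepsilon>0$. By (13), it differs from $\mathcal E_{vv}(\varepsilon,\psi_\varepsilon,v_\varepsilon)$ by $O(\varepsilon^{J+1})$.

**Proposition 7.** *Let $\delta$ be small enough, and let $a>k$. There is a set $\mathcal B$ with $|\mathcal B\cap[t/2,t]|\le Ct^{a+1-k}$ for small $t$, such that for small $\varepsilon\notin\mathcal B$,*
$$\|u\|_\varepsilon\le C\varepsilon^{-a-2}\|Q_\varepsilon(u,\cdot)\|\qquad\text{for all }u\in H^1(M).$$

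*Proof.* **Step 1: splitting.** Define
$$T^0_\varepsilon\phi=-\varepsilon^{-1}\phi\cdot\partial_\zeta v_\varepsilon,\qquad T_\varepsilon\phi=T^0_\varepsilon\phi+\dot U\phi,$$
$$\mathcal W=\Big\{w\in H^1(M):\int_{\mathcal C}wZ_i\,d\xi=0\ \text{ for all }i\text{ and a.e. }s\Big\}.$$
The space $\mathbb H=H^1(\Sigma;E)\times\mathcal W$ does not depend on $\varepsilon$. For $\mathbf w=(\phi,w)\in\mathbb H$, put $\|\mathbf w\|_\varepsilon^2=\|\phi\|_{H^1}^2+\|w\|_\varepsilon^2$.

The map $\mathbf w\mapsto T_\varepsilon\phi+w$ has norm at most $C/\varepsilon$. It is onto $H^1(M)$, because the pointwise linear map $\phi\mapsto\big(\int_{\mathcal C}\varepsilon(T_\varepsilon\phi)Z_i\big)_i$ is smooth in $s$ and invertible for small $\varepsilon$.

Let $P_\varepsilon$ be the pullback of $Q_\varepsilon$ to $\mathbb H$. It suffices to show that, for $\varepsilon\notin\mathcal B$, the form $P_\varepsilon$ has no spectrum in $(-\varepsilon^a,\varepsilon^a)$ relative to $\|\cdot\|_\varepsilon$.

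**Step 2: approximate diagonalisation.** Put
$$P_\varepsilon^0(\mathbf w,\mathbf w)=c_0\mathcal J(\phi,\phi)+L(w,w)+\varepsilon^2\|Dw\|_2^2 .$$
We claim that, with $C$ independent of $\delta$ and $J$,
$$\|P_\varepsilon-P_\varepsilon^0\|+\|\varepsilon\partial_\varepsilon(P_\varepsilon-P_\varepsilon^0)\|\le C\delta+C_{\delta,J}\,\varepsilon. \tag{14}$$

Differentiating (12) in $v$ and in $\psi$ gives, at $(\varepsilon,\psi_\varepsilon,v_\varepsilon)$,
$$\mathcal E_{vv}[T^0_\varepsilon\phi,w]=\mathcal E_{\psi v}[\phi,w]+\varepsilon^{-1}\mathcal E_v[\phi\cdot\partial_\zeta w],\qquad\mathcal E_{\psi v}[\phi',T^0_\varepsilon\phi]=\mathcal E_{\psi\psi}[\phi,\phi'].$$
Fix smooth $\phi,\phi'$ and $w,w'\in\mathcal V$. By these identities and Proposition 6,
$$Q_\varepsilon(T^0_\varepsilon\phi+w,\,T^0_\varepsilon\phi'+w')=\mathcal E''(\varepsilon,\psi_\varepsilon,v_\varepsilon)[(\phi,w),(\phi',w')]+O(\varepsilon^{J-1}).$$
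Letting $\varepsilon\to0$ and using (7), we get
$$Q_\varepsilon(T_\varepsilon\phi,T_\varepsilon\phi')\to c_0\mathcal J(\phi,\phi'),\qquad Q_\varepsilon(T_\varepsilon\phi,w)\to0. \tag{15}$$
We now prove (14) block by block.

*The $\phi\phi$ block.* Locally $\varepsilon T_\varepsilon\phi=\sum_i\phi_i(-\partial_{\zeta_i}v_\varepsilon+\varepsilon\dot U_i)$. Each bracket is a polynomial in $\varepsilon$ with coefficients in $\mathcal V$. Each $\varepsilon$-derivative of $A_\varepsilon$ or $\rho_\varepsilon$ costs a factor $1+|\xi|$, which the decay absorbs.

So $\varepsilon^2Q_\varepsilon(T_\varepsilon\cdot,T_\varepsilon\cdot)$ is smooth on a closed interval $[0,\varepsilon_0]$, with values in bounded forms on $H^1(\Sigma;E)$. By (15) and density, its Taylor series begins with $\varepsilon^2c_0\mathcal J$. Hence $Q_\varepsilon(T_\varepsilon\cdot,T_\varepsilon\cdot)$ is itself smooth on $[0,\varepsilon_0]$, with value $c_0\mathcal J$ at $0$. This gives (14) for this block.

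*The $\phi w$ block.* In the same way, for $w\in H^1(M)$,
$$\varepsilon Q_\varepsilon(T_\varepsilon\phi,w)=\int_M\big((b^0_\varepsilon\phi)\,w+(b_\varepsilon^1\phi)\cdot\partial w+(b_\varepsilon^2\phi)\cdot\varepsilon Dw\big),$$
where the operators $b_\varepsilon^i:H^1(\Sigma;E)\to L^2(M)$ are smooth on $[0,\varepsilon_0]$. Here $b^2_\varepsilon\phi$ is the horizontal component of $A_\varepsilon\mathsf d(\varepsilon T_\varepsilon\phi)$. By (4), $b_0^2=0$, and
$$\dot b\phi:=\partial_\varepsilon b^2_\varepsilon\phi\,|_{\varepsilon=0}=-\rho_0\nabla\phi\cdot Z+\phi\cdot h,$$
where $h$ has components in $\mathcal F$. Taylor's formula therefore gives
$$Q_\varepsilon(T_\varepsilon\phi,w)=\varepsilon^{-1}\mathfrak b_{-1}(\phi,w)+\mathfrak b_0(\phi,w)+\varepsilon\!\int_M\dot b\phi\cdot Dw+\varepsilon\!\int_M\big((\tilde b^0_\varepsilon\phi)w+(\tilde b^1_\varepsilon\phi)\cdot\partial w+(\tilde b_\varepsilon^2\phi)\cdot\varepsilon Dw\big).$$
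The operators $\tilde b^i_\varepsilon$ are smooth on $[0,\varepsilon_0]$. The bounded forms $\mathfrak b_{-1}$ and $\mathfrak b_0$ do not depend on $\varepsilon$, so they vanish by (15) and density.

For $w\in\mathcal W$ we have $\int_{\mathcal C}Z_i\,Dw=-\int_{\mathcal C}w\,DZ_i$. The term $\int_M(\phi\cdot h)\cdot Dw$ can be integrated by parts. Hence
$$\Big|\int_M\dot b\phi\cdot Dw\Big|\le C\|\phi\|_{H^1}\|w\|_2 .$$
So this block and its $\varepsilon\partial_\varepsilon$-derivative are $O(\varepsilon)\|\phi\|_{H^1}\|w\|_\varepsilon$.

*The $ww$ block.* With $x=\psi_\varepsilon+\varepsilon\xi$ we have $\varepsilon\partial_\varepsilon x=x+O(\varepsilon^2)$. The quantities $\nabla\psi_\varepsilon$ and $V_\varepsilon-pU_*^{p-1}$ are uniformly $O(\varepsilon)$, and so are their $\varepsilon\partial_\varepsilon$-derivatives. The bound now follows from (4) and (5). This proves (14).

**Step 3: two properties of $P^0_\varepsilon$.** The constants in this step do not depend on $\delta$ or $J$. The first property is
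$$\|\mathbf w\|_\varepsilon\le C_1\big(\|P_\varepsilon^0(\mathbf w,\cdot)\|+\varepsilon\|Dw\|_2\big). \tag{16}$$
For the component $\phi$, this is the invertibility of $\mathcal J$.

For the component $w$, apply $G_s$ fibrewise to the functional $\varphi\mapsto\rho_0\int_{\mathcal C}w\varphi$, and call the result $w'$. This family of operators is smooth in $s$ and commutes with rotations of $\zeta$, so its commutator with $D$ is bounded on $L^2$. Thus $w'\in\mathcal W$ and $\|w'\|_\varepsilon\le C\|w\|_\varepsilon$. It follows that
$$\|w\|_2^2=L(w,w')\le C\big(\|P_\varepsilon^0(\mathbf w,\cdot)\|+\varepsilon\|Dw\|_2\big)\|w\|_\varepsilon .$$
Together with $\|w\|_\varepsilon^2\le P^0_\varepsilon(\mathbf w,(0,w))+C\|w\|_2^2$, this proves (16).

The second property is that, for some $c_1>0$,
$$P_\varepsilon^0\ge c_1\|\cdot\|_\varepsilon^2\quad\text{on a closed subspace of codimension at most }C\varepsilon^{-k}. \tag{17}$$
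For $\phi$, remove finitely many eigensections of $\mathcal J$.

For $w$, cover the bounded set $M_0=\{pU_*^{p-1}\ge\frac14\}$, with bounded overlap, by $O_r(\varepsilon^{-k})$ boxes. Take them of side $r\varepsilon$ in $s$, and of side $r$ in coordinates that flatten $\mathcal C$. If $w$ has mean zero on every box, Poincaré's inequality gives $\int_{M_0}w^2\le Cr^2\|w\|_\varepsilon^2$. For a small fixed $r$ we get $\int_M\rho_0pU_*^{p-1}w^2\le\frac12\|w\|_\varepsilon^2$. This proves (17).

**Step 4: small eigenvalues increase with $\varepsilon$.** Choose $\lambda_*>0$ so small that
$$3\lambda_*\le c_1,\qquad4C_1\lambda_*\le1,\qquad\frac{1-\lambda_*}{2C_1^2}\ge2\lambda_* .$$
Take $\delta$, and then $\varepsilon$, so small that the right side of (14) is at most $\lambda_*$.

Let $\lambda_1(\varepsilon)\le\lambda_2(\varepsilon)\le\cdots$ be the min–max values of $P_\varepsilon(\mathbf w,\mathbf w)/\|\mathbf w\|_\varepsilon^2$. They are locally Lipschitz, because $\varepsilon\partial_\varepsilon$ of this quotient is uniformly bounded. By (17), the spectrum below $2\lambda_*$ consists of at most $C\varepsilon^{-k}$ eigenvalues, counted with multiplicity.

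Suppose $\lambda_j$ is differentiable at $\varepsilon$ and $|\lambda_j(\varepsilon)|<\lambda_*$. Take unit eigenvectors $\mathbf w_i$ for $\lambda_j(\varepsilon_i)$, where $\varepsilon_i\to\varepsilon$ and $\varepsilon_i\neq\varepsilon$. Since $\lambda_j(\varepsilon)$ is isolated and has finite multiplicity, a subsequence converges to a unit eigenvector $\mathbf w=(\phi,w)$.

Test the equation for $\mathbf w_i$ with $\mathbf w$, and the equation for $\mathbf w$ with $\mathbf w_i$. Subtract, divide by $\varepsilon_i-\varepsilon$, and pass to the limit. With (14), this gives
$$\varepsilon\lambda_j'=(\varepsilon\partial_\varepsilon P_\varepsilon)(\mathbf w,\mathbf w)-2\lambda_j\varepsilon^2\|Dw\|_2^2\ \ge\ 2(1-\lambda_*)\varepsilon^2\|Dw\|_2^2-\lambda_* .$$
Also $\|P^0_\varepsilon(\mathbf w,\cdot)\|\le2\lambda_*$, so (16) gives $\varepsilon\|Dw\|_2\ge1/(2C_1)$. Therefore
$$\varepsilon\lambda_j'(\varepsilon)\ge\lambda_*\qquad\text{a.e. on }\{|\lambda_j|<\lambda_*\}.$$

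For small $t$, truncate $\lambda_j$ at the levels $\pm t^a$ and integrate its derivative over $[t/2,t]$. This gives
$$|\{\varepsilon\in[t/2,t]:|\lambda_j(\varepsilon)|<t^a\}|\le2t^{a+1}/\lambda_* .$$
Only indices $j\le Ct^{-k}$ can contribute. So the set $\mathcal B=\{\varepsilon:|\lambda_j(\varepsilon)|<\varepsilon^a\text{ for some }j\}$ has the required properties. ∎

## 6. Proof of Theorem B

Fix an integer $a>k$, and choose $J$ with
$$\beta\,(J-a-1-k/2)>a+2. \tag{18}$$
Let $\mathcal B_a$ be the set given by Proposition 7, and put $\hat u=\iota v_\varepsilon$. Cutting off causes exponentially small errors, so Proposition 6 gives
$$\|I_\varepsilon'(\hat u)\|\le C\varepsilon^{J+1}.$$
On $\{|x|<\delta\}$, the forms $I_\varepsilon''(\hat u)$ and $Q_\varepsilon$ differ only by a potential of size $O(\varepsilon^{J+1})$.

**Invertibility on $\Omega$.** Let $\varepsilon\notin\mathcal B_a$ be small, and suppose $I_\varepsilon''(\hat u)[u,\cdot]=\langle h,\cdot\rangle_\varepsilon$. Then $u_1=u-h$ satisfies
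$$\langle u_1,\cdot\rangle_\varepsilon=(g'(\hat u)u,\cdot)_\varepsilon,\qquad I_\varepsilon''(\hat u)[u_1,\cdot]=(g'(\hat u)h,\cdot)_\varepsilon .$$
Test the first identity with $e^{2\vartheta}u_1$, where $\vartheta=\operatorname{dist}(\cdot,\operatorname{supp}\hat u)/(2\varepsilon)$. This gives
$$\varepsilon^{-N}\int_\Omega e^{2\vartheta}\big(\varepsilon^2|\nabla u_1|^2+u_1^2\big)\le C\|u\|_\varepsilon^2 .$$
Since $\hat u$ is supported in $\{|x|\le\delta/2\}$, the norm of $u_1$ outside $\{|x|\le2\delta/3\}$ is at most $Ce^{-c/\varepsilon}\|u\|_\varepsilon$.

Let $\chi_1$ be a cutoff equal to $1$ on $\{|x|\le2\delta/3\}$ and supported in $\{|x|<\delta\}$. Test the second identity with $\chi_1\varphi$, for $\varphi\in H^1(M)$. The commutator terms are exponentially small, so
$$\|Q_\varepsilon(\chi_1u_1,\cdot)\|\le C\|h\|_\varepsilon+C\varepsilon^{J+1}\|u\|_\varepsilon .$$
Apply Proposition 7, and absorb the last term using (18). We obtain $\|u\|_\varepsilon\le C\varepsilon^{-a-2}\|h\|_\varepsilon$. Being symmetric, $I_\varepsilon''(\hat u)$ is therefore invertible, with inverse of norm at most $C\varepsilon^{-a-2}$.

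**The fixed point.** Consider the map
$$w\mapsto w-I_\varepsilon''(\hat u)^{-1}I_\varepsilon'(\hat u+w)$$
on the ball $\|w\|_\varepsilon\le C_2\varepsilon^{J-a-1}$, with $C_2$ large. It sends $0$ into the ball of half that radius. By (3), its Lipschitz constant is
$$O\big(\varepsilon^{-a-2+\beta(J-a-1-k/2)}\big),$$
which tends to $0$ by (18). So it has a fixed point $w$, and $u_\varepsilon=\hat u+w$ is a critical point of $I_\varepsilon$.

We have $\|w\|_\varepsilon=o(\varepsilon^{k/2})$. Also $\hat u-\iota U_*=O(\varepsilon)$, both in $L^\infty$ and in $\|\cdot\|_\varepsilon$. By (6) and Lemma 1, $u_\varepsilon$ solves (1) and satisfies (2).

**The set $\mathcal G$.** Carry out this construction for every integer $a>k$. Choose negative powers of two $t_a$, strictly decreasing to $0$, with two properties:

- $|\mathcal B_a\cap[t/2,t]|\le t^{a-k}$ for all $t\le t_a$;
- for $\varepsilon\in(0,t_a]\setminus\mathcal B_a$ the solution exists, and both $\|\psi_\varepsilon\|_{C^2}$ and the left side of (2) are at most $1/a$.

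Put $\mathcal G=\bigcup_a\big((t_{a+1},t_a]\setminus\mathcal B_a\big)$, and use the $a$-th construction on the $a$-th piece. These solutions concentrate on $\Sigma$. Summing over dyadic intervals gives $|(0,t)\setminus\mathcal G|=O(t^{a-k})$ for every $a$. ∎
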